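\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathrm M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Vector-valued superposition]{Superposition operators on vector-valued Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $f:\R^k\to\R$ acts on a Sobolev space if $f\circ g$ lies in the space whenever the components of $g$ are bounded and lie in it. For $k\ge2$, we characterize the functions acting on $W^{m,p}(\R^n)$, $m\geq2$, and on $F^s_{p,q}(\R^n)$, $1<s<2$, by testing conditions on nondegenerate curves. For every $s>1$, the class of acting functions is shown to be independent of $n$. For $s>1+1/p$, we determine which Besov spaces $B^t_{p,u}(\R^k)$ it contains.
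\end{abstract}
\maketitle

\section{Introduction}

Estimates for the superposition operator $g\mapsto f\circ g$ underlie the local theory of many nonlinear partial differential equations. Fix $1<p<\infty$ and $1\le q\le\infty$, and write $F^s=F^s_{p,q}$. This scale contains the Sobolev spaces $W^{m,p}=F^m_{p,2}$, the Bessel potential spaces and the Slobodeckij spaces. We say that $f:\R^k\to\R$ \emph{acts} on $F^s(\R^n)$ if
\[
f\circ g\in F^s(\R^n)\qquad\text{for all } g\in F^s(\R^n;\R^k)\cap L^\infty .
\]
The restriction to bounded $g$ is void when $sp>n$. The superposition problem asks for a description of the acting functions, see the surveys \cite{B22,BS}. For $W^{1,p}$ it was solved by Marcus and Mizel \cite{MM}. When $k=1$, $m\ge2$ and $mp>n$, Bourdaud \cite{B91} proved that $f$ acts on $W^{m,p}$ exactly when $f(0)=0$ and $f\in W^{m,p}_{\rm loc}$. Bourdaud, Moussai and Sickel \cite{BMS} obtained the fractional analogue on the line for $s>1+1/p$.

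This article is about the case $k\geq2$, which includes complex-valued unknowns. Here the literature contains necessary conditions \cite{Al}, sufficient conditions for smooth $f$ \cite[Ch.~5]{RS} and for integer orders \cite{B10}, and sharp results for power nonlinearities \cite{PT}. To our knowledge, no characterization was available for any $s>1$. The scalar answer does not carry over: even uniform $F^s$ bounds for $f$ on all straight lines are insufficient, see Remark \ref{r:lines}.

Our results are as follows. Theorem \ref{t:curves}, Section \ref{s:curves}, shows for every $s>1$ that action in one dimension $n$ implies action in all dimensions, with an estimate which is linear in $\|g\|_{F^s}$. Section \ref{s:test} contains the characterizations. By Theorem \ref{t:int}, for $W^{m,p}$ it is necessary and sufficient to test $f$ on arbitrarily small perturbations of normalized polynomial curves of degree less than $m$. By Theorem \ref{t:frac}, for $1<s<2$ the condition is a capacitary Carleson estimate along Lipschitz graphs. Section \ref{s:explicit} gives explicit criteria. For instance, if $s>1+1/p$, then Corollary \ref{c:besov} shows that the functions in
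\[
B^{s+\frac{k-1}{p}}_{p,\min\{p,q\}}(\R^k)
\]
vanishing at the origin act, and that neither the smoothness nor the last index can be relaxed.

The method has parallels in the work of Di Plinio, Green and Wick \cite{DGW} on paraproducts in Sobolev spaces. They subtract a Taylor polynomial on each cube of a stopping time, telescope the error, and sum over a sparse family, which leads to testing conditions on polynomials. We apply a stopping time to the inner function of a composition. On each stopping region the curve $g$ is its Taylor polynomial plus a small error, and so becomes a test curve after rescaling. In the fractional case the outcome is a corona decomposition in the sense of David and Semmes \cite{DS}, and the telescoping sum bounds a capacity. Testing along curves goes back to Boman \cite{Bom}, and capacitary criteria to Maz'ya, see \cite{MS}.

Unbounded maps $g$, which occur when $sp\le n$, are not considered. For non-integer $s>2$ we prove Theorem \ref{t:curves} and Corollary \ref{c:besov}, but no reduction to nondegenerate curves.

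\subsection*{Notational conventions}
Throughout, $k\ge2$, $s>1$, and
\[
\sigma=s-1,\qquad \theta=s-1/p .
\]
A \emph{curve} is a continuous map $\R\to\R^k$. The average of $u$ over $J$ is $\avg{u}_J$, the interval $cJ$ is the concentric dilate of $J$, and $\M$ is the uncentered maximal operator. The space $L^q_*$ is $L^q((0,\infty),dr/r)$. Implied constants may depend on the exponents, on the dimensions, and on the function $f$ under consideration.

\section{Oscillations and capacity}

\subsection{Square functions}
Let $E_d(v,B)$ be the distance in $L^\infty(B)$ from $v$ to the polynomials of degree at most $d$. For $v$ defined on $\R$, set
\[
S_dv(x)=\big\|r^{-s}E_d(v,B(x,r))\big\|_{L^q_*},\qquad S=S_{\lfloor s\rfloor}.
\]
When $s<2$, set also
\[
Du(x)=\big\|r^{-\sigma}\avg{|u-u(x)|}_{B(x,r)}\big\|_{L^q_*},\qquad [v]=\|Dv'\|_p ,
\]
and write $D_1$ for $D$ with $q=1$. These $L^q_*$ norms are comparable to the corresponding $\ell^q$ norms over $r\in2^{\mathbb Z}$. In particular
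\begin{equation}\label{e:D1}
Du(x)\lesssim D_1u(x)=c_\sigma\int_\R\frac{|u(y)-u(x)|}{|y-x|^{s}}\,dy .
\end{equation}
We use the following known facts, as well as the standard embedding and trace theorems \cite{T1}.

\begin{proposition}\label{p:facts}\leavevmode
\begin{enumerate}
\item[(a)] For $d\ge\lfloor s\rfloor$ and $v$ bounded and continuous, $\|v\|_{F^s(\R)}\sim\|v\|_p+\|S_dv\|_p$.
\item[(b)] A continuous $v$ agrees on $[-1,1]$ with a function supported in $[-2,2]$ whose $F^s$ norm is $\lesssim\sup_{[-1,1]}|v|+\|Sv\|_{L^p(-1,1)}$.
\item[(c)] If $s<2$, then $\|v\|_{F^s(\R)}\sim\|v\|_{W^{1,p}}+[v]$.
\item[(d)] For dyadic $I$ with $|I|\le1$, let $\supp a_I\subset5I$ and $|a_I^{(i)}|\le c_I|I|^{-i}$ for $0\le i\le\lfloor s\rfloor+1$. Then
$\|\sum a_I\|_{F^s}\lesssim\big\|\,\||I|^{-s}c_I\one_I\|_{\ell^q(I)}\big\|_p$.
\item[(e)] For $v\in L^p(\R^n)$, $\|v\|^p_{F^s(\R^n)}$ is comparable to the integral of $\|v|_\ell\|^p_{F^s(\R)}$ over all lines $\ell$ parallel to the coordinate axes.
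\item[(f)] If $t>k/p$ and $d\ge\lfloor t\rfloor$, then
$\big\|\one_{r\le 2}\,r^{-t}\|E_d(f,B(\cdot,r))\|_p\big\|_{L^u_*}\lesssim\|f\|_{B^t_{p,u}(\R^k)}$.
\end{enumerate}
\end{proposition}

Items (a) and (f) are \cite[Thm.~3.5.1]{T2}. In (a), the scales $r>1$ are controlled by $E_d(v,B(x,r))\lesssim r\M v'(x)$. Item (b) follows from the version of (a) on an interval \cite[Thm.~5.2.1]{T2}, \cite{HW}. Items (c) and (d) are \cite[Thms.~1.116, 1.19]{T3}, and (e) is \cite[Thm.~4.4]{T4}.

For $s<2$, the square function of a composition depends on the inner function essentially through its Taylor polynomial.

\begin{lemma}\label{l:freeze}
Let $s<2$, let $f$ be $L$-Lipschitz, and let $g,\gamma$ be locally absolutely continuous curves with $g(x)=\gamma(x)$ and $g'(x)=\gamma'(x)$. Then $Sg(x)\le2Dg'(x)$ and
\[
S(f\circ g)(x)\le S(f\circ\gamma)(x)+2L\big(Dg'(x)+D\gamma'(x)\big).
\]
\end{lemma}

\begin{proof}
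On $B(x,r)$, the curve $g$ differs from its Taylor polynomial of degree one at $x$ by at most $2r\avg{|g'-g'(x)|}_{B(x,r)}$. The same is true for $\gamma$, with the same polynomial.
\end{proof}

\subsection{Capacity}
For $s<2$, define
\[
\mathcal Ih(t)=\int_{|t-\tau|\le1}\frac{h(\tau)\,d\tau}{|t-\tau|^{1-\sigma}},\qquad
\Capa(E)=\inf\{\|h\|_p^p:h\ge0,\ \mathcal Ih\ge1\text{ on }E\}.
\]
Since $\mathcal I$ is bounded on $L^p$, we have $|E|\lesssim\Capa(E)$. The next lemma supplies majorants of potentials which can serve as speeds of curves.

\begin{lemma}\label{l:major}
Let $s<2$, $h\ge0$ and $\|h\|_p\le1$. There is $W:\R\to[1,\infty]$ such that
\[
\mathcal Ih\lesssim W,\qquad \|D_1W\|_p\lesssim1,\qquad \avg W_J\lesssim\inf_JW
\]
for all bounded intervals $J$, and $\avg W_J\lesssim1$ if $|J|\ge1$.
\end{lemma}

\begin{proof}
Fix $a\in(1-\sigma,1)$ and let $\psi(t)=(1+|t|)^{-a}$. As $a<1$, we have $\avg\psi_J\lesssim\inf_J\psi$. Use this for $r>(1+|t|)/2$, and the derivative bound for smaller $r$, to get $D_1\psi(t)\lesssim(1+|t|)^{-a-\sigma}$. Let $\mathcal P_j$ be the family of components of $\{\M h>2^j\}$, let $c_P$ be the center of $P$, and put
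\[
W(t)=1+\sum_{j\ge0}\sum_{P\in\mathcal P_j}2^j|P|^\sigma\psi\Big(\frac{t-c_P}{|P|}\Big).
\]
The bound $\avg W_J\lesssim\inf_JW$ holds term by term. Since $a+\sigma>1$ and $\sum_{P\in\mathcal P_j}|P|\lesssim2^{-jp}$, for $|J|\geq1$ we have $\avg W_J\lesssim1+\sum_{j,P}2^j|P|^{\sigma+a}\lesssim1$.

If $\avg h_{B(t,r)}>2^j$, then $B(t,r)$ lies in some $P\in\mathcal P_j$. Therefore
\[
\mathcal Ih(t)\lesssim\int_0^2r^\sigma\avg h_{B(t,r)}\frac{dr}r\lesssim1+\sum_{j,P}2^j|P|^\sigma\one_P(t)\lesssim W(t).
\]
Finally, $(1+|t|)^{-a-\sigma}$ is integrable, so for $\eta\ge0$
\[
\int\eta\,D_1W\lesssim\sum_{j,P}2^j\int_P\M\eta\lesssim\int\M h\,\M\eta\lesssim\|\eta\|_{p'}.\qedhere
\]
\end{proof}

\section{Reduction to curves}\label{s:curves}

\begin{theorem}\label{t:curves}
Let $s>1$. For a Borel function $f:\R^k\to\R$, the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ acts on $F^s(\R^n)$ for some $n\ge1$.
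\item[(ii)] $f(0)=0$, $f$ is locally Lipschitz, and $\|f\circ\gamma\|_{F^s(\R)}$ is bounded on each bounded subset of $F^s(\R;\R^k)$ consisting of curves supported in $[-2,2]$.
\item[(iii)] For all $n\geq1$ and $R>0$ there is $C$ such that
\[
\|f\circ g\|_{F^s(\R^n)}\le C\|g\|_{F^s(\R^n)}\qquad\text{whenever }\|g\|_\infty\le R .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:local}
The space $F^s\cap L^\infty$ is an algebra on which smooth functions vanishing at $0$ act \cite{RS}. Hence $f$ acts if and only if $\chi f$ acts for every $\chi\in C^\infty_c(\R^k)$. In later sections we may therefore assume that $f$ has compact support.
\end{remark}

It is clear that (iii) implies (i).

\subsection{Proof that (i) implies (ii)}
The first two steps are classical arguments, see \cite{B22}; the test function in the second is due to Igari \cite{Ig}. Taking $g=0$ shows that $f(0)=0$.

First, for each $z\in\R^k$ there are $\delta,C>0$ such that
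\begin{equation}\label{e:auto}
\supp\varphi\subset[-2,2],\ \ \|\varphi\|_{F^s}\le\delta\quad\Longrightarrow\quad\|f(z+\varphi)-f(z)\|_{F^s(\R)}\le C .
\end{equation}
To see this, choose disjoint cubes $Q_j$ in the unit ball of $\R^n$, with centers $x^j$ and sides $10r_j$. Let $\chi\in C_c^\infty(\R^n)$ equal $1$ on the unit ball, and let $\eta\in C_c^\infty((-2,2)^{n-1})$ equal $1$ on $(-1,1)^{n-1}$. Write $x=(x_1,\bar x)$. If the curves $\varphi_j$ are supported in $[-2,2]$ and their norms decay fast enough, then
\[
g(x)=z\chi(x)+\sum_j\varphi_j\Big(\frac{x_1-x^j_1}{r_j}\Big)\eta\Big(\frac{\bar x-\bar x^j}{r_j}\Big)
\]
is bounded and belongs to $F^s$, by Proposition \ref{p:facts}(e). A smooth cutoff to $Q_j$ and the same item give
\[
\|f(z+\varphi_j)-f(z)\|_{F^s(\R)}\le C_j\|f\circ g-f(z)\chi\|_{F^s(\R^n)},
\]
where $C_j$ depends only on $r_j$. If \eqref{e:auto} failed, we could make the left side exceed $jC_j$ for all $j$, contradicting (i).

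Second, $f$ is Lipschitz near $z$. Let $\chi_0\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. For $a\ne b$ close to $z$, choose an integer $N\ge1$ with $N^s|b-a|\sim c\delta$, where $c$ is a small constant, and set
\[
\varphi(x)=(a-z)\chi_0(x)+(b-a)\sum_{j=0}^{N-1}\chi_0(8Nx-8j-4).
\]
Then $\|\varphi\|_{F^s}\le\delta$. On $[0,1]$, the function $f(z+\varphi)$ alternates between the values $f(a)$ and $f(b)$ on intervals of length comparable to $1/N$. Its square function is thus $\gtrsim N^s|f(a)-f(b)|$ there, and \eqref{e:auto} yields $|f(a)-f(b)|\lesssim C\delta^{-1}|a-b|$.

Third, let $\Gamma$ be a bounded set of curves as in (ii). These curves are equicontinuous and take values in a compact set. Cover that set by finitely many balls $B(z_i,c\delta_i)$, where $\delta_i$ comes from \eqref{e:auto}. Let $\rho$ be small depending on $\Gamma$. For $\gamma\in\Gamma$ and $x_0\in\R$, there is $i$ such that the curve $\gamma(x_0+\rho\,\cdot)-z_i$ is bounded by $2c\delta_i$ on $[-1,1]$. Its square function has $L^p$ norm $O(\rho^\theta)$. By Proposition \ref{p:facts}(b), it agrees on $[-1,1]$ with a curve $\varphi$ admissible in \eqref{e:auto}. A partition of unity at scale $\rho$ now bounds $\|f\circ\gamma\|_{F^s}$ uniformly on $\Gamma$. \qed

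\subsection{Proof that (ii) implies (iii)}
By Proposition \ref{p:facts}(e) we may take $n=1$. Since $|f\circ g|\lesssim_R|g|$, it suffices to show $\|S(f\circ g)\|_p\lesssim_R\|Sg\|_p$ for $g\neq0$. For each $x$, stop at a radius $r>0$ such that
\[
r^{sp-1}\int_J(Sg)^p=1,\qquad J=B(x,r).
\]
The curve $\gamma_0(t)=g(x+rt)$ is bounded by $R$, and $\|S\gamma_0\|_{L^p(-1,1)}=1$. By Proposition \ref{p:facts}(b), it agrees on $[-1,1]$ with a curve $\gamma$ supported in $[-2,2]$ of norm $\lesssim1+R$. By (ii), $\|f\circ\gamma\|_{F^s}\lesssim_R1$.

Let $d=\lfloor s\rfloor$ and $B=B(t,\rho)$, with $|t|\le1$ and $\rho\le1$. The difference $\gamma_0-\gamma$ vanishes on at least half of $B$. By equivalence of norms on polynomials, $\sup_B|\gamma_0-\gamma|\lesssim E_d(\gamma_0-\gamma,B)$. Hence
\[
E_d(f\circ\gamma_0,B)\lesssim_RE_d(f\circ\gamma,B)+E_d(\gamma_0,B)+E_d(\gamma,B).
\]
For $\rho>1$, the left side is at most $\sup_{|z|\le R}|f(z)|$. It follows that $\|S(f\circ\gamma_0)\|_{L^p(-1,1)}\lesssim_R1$, that is,
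\[
\int_JS(f\circ g)^p\lesssim_Rr^{1-sp}=\int_J(Sg)^p .
\]
A cover of a compact subset of $\R$ by open intervals has a finite subcover with overlap at most two. Summing over such subcovers completes the proof. \qed

\section{Testing conditions}\label{s:test}

The curves in Theorem \ref{t:curves}(ii) may stop and fold infinitely often. We now replace them by nondegenerate ones.

\begin{theorem}\label{t:int}
Let $m\ge2$ be an integer and $\ep>0$. A continuous, compactly supported $f$ with $f(0)=0$ acts on $W^{m,p}(\R^n)$ if and only if
\[
\sup_\gamma\|f\circ\gamma\|_{W^{m,p}(-1,1)}<\infty,
\]
where $\gamma$ ranges over the curves in $W^{m,p}_{\rm loc}(\R;\R^k)$ satisfying
\begin{equation}\label{e:testint}
\max_{1\le i<m}|\gamma^{(i)}(0)|=1,\qquad\|\gamma^{(m)}\|_p\le\ep .
\end{equation}
\end{theorem}

\begin{definition}
Let $1<s<2$. A \emph{flat graph} is a Lipschitz curve $\gamma$ with $[\gamma]<\infty$ and $|\gamma'-e|\le\frac12$ almost everywhere, for some unit vector $e$.
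\end{definition}

\begin{theorem}\label{t:frac}
Let $1<s<2$. A compactly supported $f$ with $f(0)=0$ acts on $F^s_{p,q}(\R^n)$ if and only if it is Lipschitz and there is $A$ such that
\begin{equation}\label{e:test}
\int_ES(f\circ\gamma)^p\le A\big(\Capa(E)+[\gamma]^p\big)
\end{equation}
for all flat graphs $\gamma$ and all Borel sets $E\subset[-1,1]$.
\end{theorem}

If $s>1+1/p$, all nonempty subsets of $[-1,1]$ have comparable capacity, and only $E=[-1,1]$ needs to be tested.

\begin{remark}\label{r:lines}
Straight lines do not suffice; in particular, $\ep=0$ is not allowed in Theorem \ref{t:int} when $m=2$. Let $X$ be the Banach space of continuous $f$ supported in $\{|z|\le5\}$, with $f(0)=0$ and with finite norm $\sup_\ell\|f\circ\ell\|_{F^s}$, the supremum being over lines of unit speed. Fix a smooth compactly supported curve with $\gamma(x)=(x,1+x^2,0,\dots,0)$ on $[-1,2]$. If every $f\in X$ acted, then $f\mapsto f\circ\gamma$ would be bounded from $X$ to $F^s$ by the closed graph theorem. Let $\eta\in C_c^\infty(B(0,1))$ equal $1$ on $B(0,\frac12)$, and set
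\[
f_\delta(z)=\sum_{0\le10j\delta\le1}\eta\big((z-\gamma(10j\delta))/\delta\big).
\]
A line meets $O(\delta^{-1/2})$ of these bumps, so $\|f_\delta\|_X\lesssim\delta^{-s+1/(2p)}$ by Proposition \ref{p:facts}(d). However, $S(f_\delta\circ\gamma)\gtrsim\delta^{-s}$ on $[0,1]$. Letting $\delta\to0$ gives a contradiction.
\end{remark}

\subsection{Proof of Theorem \ref{t:int}}
The curves \eqref{e:testint} which meet $\supp f$ at some time in $[-1,1]$ are bounded in $W^{m,p}(-2,2)$. Necessity therefore follows from Theorem \ref{t:curves}(ii).

Conversely, assume the testing condition. Testing on lines bounds the $m$-th differences of $f$ with step $h$ by $C|h|^{m-1/p}$. Thus $f\in B^{m-1/p}_{\infty,\infty}\subset C^{m-1}(\R^k)$. For $g\in W^{m,p}(\R;\R^k)$, set
\[
\Phi_g=|g^{(m)}|^p+|g'|^{mp},\qquad\Lambda(x)=\max_{1\le i<m}|g^{(i)}(x)|^{1/i},\qquad U=\{\Lambda>0\}.
\]
Fix $x\in U$, write $\Lambda=\Lambda(x)$, and let $\gamma_0(t)=g(x+t/\Lambda)$. This curve satisfies the first condition in \eqref{e:testint}. By the Sobolev inequality, $\int_{-1}^1\Phi_{\gamma_0}\ge c$ for some $c=c(m,p,k)>0$. Stop at $\rho\in(0,1]$ with
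\[
\int_{-\rho}^\rho\Phi_{\gamma_0}=c_1=\min\{c,\ep^p\}.
\]
Continue $\gamma_0$ beyond $\pm\rho$ by its Taylor polynomials of degree $m-1$ at those points. The resulting curve satisfies \eqref{e:testint}. With $J=B(x,\rho/\Lambda)$, we conclude that $f\circ g\in W^{m,p}(J)$ and
\[
\int_J|(f\circ g)^{(m)}|^p\lesssim\Lambda^{mp-1}=c_1^{-1}\int_J\Phi_g .
\]
Covering compact subsets of $U$ with overlap two gives $\int_U|(f\circ g)^{(m)}|^p\lesssim_\ep\int_\R\Phi_g$.

By the chain rule, the continuous function $(f\circ g)^{(m-1)}$ vanishes off $U$. It is therefore locally absolutely continuous on all of $\R$, with derivative zero almost everywhere off $U$. Hence
\[
\|f\circ g\|_{W^{m,p}}\lesssim_\ep\|g\|_{W^{m,p}}+\|g'\|_{mp}^m .
\]
As $W^{m,p}(\R)\subset W^{1,mp}(\R)$, this proves Theorem \ref{t:curves}(ii). \qed

\subsection{Proof of sufficiency in Theorem \ref{t:frac}}
The main step is the following decomposition, whose proof is given in \S\ref{ss:corona}.

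\begin{lemma}\label{l:corona}
Let $1<s<2$ and $g\in F^s(\R;\R^k)$. There is a countable family, indexed by $T$, of intervals $I_T$, Borel sets $E_T\subset I_T$, vectors $v_T$ of length $\lambda_T>0$, Lipschitz curves $\gamma_T$ and functions $h_T\ge0$, with these properties.
\begin{enumerate}
\item[(1)] The sets $E_T$ have bounded overlap and cover $\{g'\ne0\}$ up to a null set. Moreover, $\lambda_T|I_T|\le1$.
\item[(2)] $\gamma_T=g$ on $E_T$, and $|\gamma_T'-v_T|\le\lambda_T/2$ almost everywhere.
\item[(3)] $\lambda_T\lesssim\int_{I_T}|x-y|^{\sigma-1}h_T(y)\,dy$ for $x\in E_T$.
\item[(4)] $\sum_T\big([\gamma_T]^p+\|h_T\|_p^p\big)\lesssim[g]^p+\|g'\|_{sp}^{sp}$.
\end{enumerate}
\end{lemma}

Assume that $f$ is Lipschitz and satisfies \eqref{e:test}. Fix $T$, let $x_T$ be the left endpoint of $I_T$, and put
\[
\gamma(t)=\gamma_T(x_T+t/\lambda_T),\qquad E=\lambda_T(E_T-x_T)\subset[0,1].
\]
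By (2), $\gamma$ is a flat graph, and $[\gamma]^p=\lambda_T^{1-sp}[\gamma_T]^p$. By (3), a fixed multiple of $\lambda_T^{-s}h_T(x_T+\cdot/\lambda_T)$ is admissible for $\Capa(E)$. Thus $\Capa(E)\lesssim\lambda_T^{1-sp}\|h_T\|_p^p$, and \eqref{e:test} gives
\[
\int_{E_T}S(f\circ\gamma_T)^p=\lambda_T^{sp-1}\int_ES(f\circ\gamma)^p\lesssim[\gamma_T]^p+\|h_T\|_p^p .
\]
Since $\gamma_T'=g'$ almost everywhere on $E_T$, Lemma \ref{l:freeze} yields
\[
\int_{E_T}S(f\circ g)^p\lesssim[\gamma_T]^p+\|h_T\|_p^p+\int_{E_T}(Dg')^p .
\]
Where $g'=0$, the same lemma with a constant curve gives $S(f\circ g)\lesssim Dg'$. Summing by means of (1) and (4),
\[
\|S(f\circ g)\|_p\lesssim[g]+\|g'\|_{sp}^s .
\]
As $F^s(\R)\subset W^{1,sp}(\R)$, this proves Theorem \ref{t:curves}(ii). \qed

\subsection{Proof of Lemma \ref{l:corona}}\label{ss:corona}
Let $u=g'$ and $H=\M(Du+|u|^s)$, so that $\|H\|_p\lesssim[g]+\|u\|_{sp}^s$. We consider only Lebesgue points $x$ of $u$ with $H(x)<\infty$. For a dyadic interval $I$, write
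\[
u_I=\avg u_I,\qquad\beta_I=\avg{|u-\avg u_{9I}|}_{9I},\qquad H_I=\inf_IH,\qquad b_I=|I|^\sigma H_I .
\]
Note that $H_I$ increases as $I$ shrinks, and that $H_I\ge|u_I|^s$. For every $y\in I$, the left side of the next inequality is $\lesssim Du(y)$. Averaging in $y$,
\begin{equation}\label{e:trunc}
\big\|\,|J|^{-\sigma}\beta_J\big\|_{\ell^q(J\supseteq I)}\lesssim H_I;\qquad\text{in particular, }\beta_I\lesssim b_I .
\end{equation}
By the weak type inequality for $\M$, there is an absolute constant $C_0$ such that
\[
G_I=\{x\in I:H(x)\le C_0H_I\}\quad\text{satisfies}\quad|G_I|\ge|I|/2 .
\]
Telescoping gives, for $x\in I'\subseteq I$,
\begin{equation}\label{e:tele}
|u(x)-u_I|+|u_{I'}-u_I|\lesssim\sum_{x\in J\subseteq I}b_J .
\end{equation}
If $x\in G_I$, then each $J$ in this sum has $b_J\le C_0(|J|/|I|)^\sigma b_I$, so the sum is $\lesssim b_I$.

\smallskip
\emph{The stopping time.} Choose a countable set $\mathcal V\subset\R^k\setminus\{0\}$ such that the balls $B(v,|v|/10)$ cover $\R^k\setminus\{0\}$ and the balls $B(v,|v|/2)$ have bounded overlap. Let $K$ be a large constant. Fix $v\in\mathcal V$ and put $\lambda=|v|$. Call $I$
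\begin{align*}
&\text{an \emph{entry} if}&&|u_I-v|\le\tfrac2{10}\lambda\quad\text{and}\quad b_I\le\lambda/K^2,\\
&\text{an \emph{exit} if}&&|u_I-v|>\tfrac3{10}\lambda\quad\text{or}\quad b_I>\lambda/K .
\end{align*}
An entry satisfies $|I|^\sigma(\lambda/2)^s\le\lambda/K^2$, hence $\lambda|I|\le1$.

The first \emph{tops} are the maximal entries. The tree $T$ with top $I_T$ consists of the dyadic $I\subseteq I_T$ which are not contained in an exit lying in $I_T$. The maximal entries inside the maximal exits in $I_T$ are new tops, and the construction is repeated. The parent of a top is never an entry. Set $v_T=v$ and
\[
E_T=\Big\{x\in I_T:\ |u(x)-v|<\tfrac{\lambda}{10},\ \ I\in T\text{ whenever }x\in I\subseteq I_T\Big\}.
\]
If $|u(x)-v|<\lambda/10$, then all sufficiently small dyadic intervals containing $x$ are entries. So $x$ lies in exactly one of the sets $E_T$ built from $v$. Letting $v$ range over $\mathcal V$, we obtain (1).

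\smallskip
\emph{Packing.} Define
\[
A_T=\bigcup_{I\in T}G_I,\qquad h_T=H\one_{A_T},\qquad\text{so that }H_I\le2\avg{h_T}_I\text{ for }I\in T.
\]
We claim that the sets $A_T$ have bounded overlap. Let $x\in G_I$ with $I\in T$. By \eqref{e:tele},
\[
|u(x)-v|\le\tfrac3{10}\lambda+C\lambda/K<\lambda/2,
\]
so only boundedly many $v$ occur. Fix $v$, and let $T$ be the first tree with $x\in A_T$, say $x\in G_I$, $I\in T$. Suppose there is a next tree $T'$ whose top contains $x$. Then $I_{T'}\subset I$, so $H(x)\le C_0H_I\le C_0H_{I_{T'}}$ and $x\in G_{I_{T'}}$. By \eqref{e:tele} and the sentence following it, every $J$ with $x\in J\subseteq I_{T'}$ satisfies
\[
b_J\le C_0\lambda/K^2,\qquad|u_J-v|\le\tfrac2{10}\lambda+C\lambda/K^2 .
\]
For large $K$, no such $J$ is an exit. Thus $T'$ is the last tree whose top contains $x$, and the claim follows. Consequently
\begin{equation}\label{e:pack}
\sum_T\|h_T\|_p^p\lesssim\|H\|_p^p .
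\end{equation}

\smallskip
\emph{The capacity bound.} Let $x\in E_T$ and let $\hat I$ be the parent of $I_T$. As $\hat I$ is not an entry, either $b_{\hat I}>\lambda/K^2$ or $|u(x)-u_{\hat I}|>\lambda/10$. Using \eqref{e:tele} and $b_{\hat I}\le2^\sigma b_{I_T}$, we get in both cases
\[
\lambda\lesssim\sum_{x\in I\in T}b_I\le2\sum_{x\in I\in T}|I|^{\sigma-1}\int_Ih_T\lesssim\int_{I_T}|x-y|^{\sigma-1}h_T(y)\,dy .
\]
This is (3).

\smallskip
\emph{The graphs.} Let $\zeta\in C_c^\infty(-1,1)$ be even with integral one, and put $g_j=g*2^j\zeta(2^j\cdot)$. Let $\{\phi_I:|I|=2^{-j}\}$ be a smooth partition of unity with $\supp\phi_I\subset2I$, obtained from a fixed one by dilation. Write $|I_T|=2^{-j_0}$. For $j\ge j_0$, let $\Phi_j$ be the sum of the $\phi_I$ over those $I$ of length $2^{-j}$ which are equal or adjacent to a member of $T$ of that length. Let $\ell$ be the affine map agreeing with $g$ at the endpoints of $I_T$, and define
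\begin{equation}\label{e:sheet}
\gamma_T=\ell+(g_{j_0}-\ell)\Phi_{j_0}+\sum_{j\ge j_0}(g_{j+1}-g_j)\Phi_j .
\end{equation}
The convolutions reproduce affine maps, and $g$ is within $C|I|\beta_I$ of an affine map on $9I$. After grouping terms, we therefore have
\[
\gamma_T-\ell=\sum_{I\in T}a_I,\qquad\supp a_I\subset5I,\qquad|a_I^{(i)}|\lesssim\beta_I|I|^{1-i}\quad(0\le i\le2).
\]
Since $\beta_I\lesssim\lambda/K$ on $T$, the series converges uniformly. Rescale $I_T$ to unit length and apply Proposition \ref{p:facts}(c),(d). By \eqref{e:trunc},
\[
[\gamma_T]\lesssim\Big\|\,\big\||I|^{-\sigma}\beta_I\one_I\big\|_{\ell^q(I\in T)}\Big\|_p\lesssim\Big\|\sup_{I\in T}H_I\one_I\Big\|_p\lesssim\|\M h_T\|_p\lesssim\|h_T\|_p .
\]
Together with \eqref{e:pack}, this proves (4).

It remains to prove (2). Let $U_j$ be the union of the members of $T$ of length $2^{-j}$; these sets decrease with $j$. We have $\Phi_j=1$ at distance less than $\frac122^{-j}$ from $U_j$, and $\Phi_j=0$ at distance greater than $\frac322^{-j}$. In particular, \eqref{e:sheet} telescopes to $g$ on $E_T$.

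Consider a partial sum of \eqref{e:sheet} and a point $y$. Let $j$ be the largest index in the sum with $y\in\supp\Phi_j$. If there is none, or if $j\le j_0+1$, the derivative of the sum at $y$ is $u_{I_T}+O(\lambda/K)$. Otherwise $\Phi_i=1$ near $y$ for $j_0\le i\le j-2$. Near $y$, the sum then equals $g_{j-1}$ plus the terms of index $j-1$ and $j$. Its derivative at $y$ is $u_I+O(\lambda/K)$, where $I\in T$ has length $2^{1-j}$ and $y\in5I$. In all cases the derivative is within $\frac3{10}\lambda+C\lambda/K\le\lambda/2$ of $v$. This bound passes to the limit, and the lemma is proved. \qed

\subsection{Proof of necessity in Theorem \ref{t:frac}}
Suppose $f$ acts. It is Lipschitz by Theorem \ref{t:curves}. If $g$ is a Lipschitz curve with $|g|\le R$ on $[-3,3]$, then
\begin{equation}\label{e:loc}
\|S(f\circ g)\|_{L^p(-1,1)}\lesssim_R1+[g].
\end{equation}
Indeed, let $\chi\in C_c^\infty(-3,3)$ equal $1$ on $[-2,2]$. Proposition \ref{p:facts}(b), dilated to $[-3,3]$, gives $\|\chi g\|_{F^s}\lesssim R+[g]$. Theorem \ref{t:curves}(iii) then controls the scales $r\le1$, and $\|f\|_\infty$ controls the others.

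Let $\gamma$ be a flat graph and $E\subset[-1,1]$. If $|\gamma(0)|$ is large, then $f\circ\gamma=0$ on $[-2,2]$, and \eqref{e:test} follows from $|E|\lesssim\Capa(E)$. So assume $|\gamma(0)|\lesssim1$, and put $N=\Capa(E)+[\gamma]^p$. If $N\ge1$, then \eqref{e:test} follows from \eqref{e:loc}. If $N=0$, then $E$ is null. For $0<N<1$, we reparametrize $\gamma$ so that it passes through $E$ at high speed.

Let $b=N^{-1/p}$, and choose $h\ge0$ with $\mathcal Ih\ge1$ on $E$ and $\|h\|_p\le2/b$. Let $W$ be the minimum of $b$ and the majorant of $bh/2$ from Lemma \ref{l:major}. The bounds on $D_1W$ and on the averages persist, $1\le W\le b$, and $W\gtrsim b$ on $E$. Define
\[
w=W^{1/\theta},\qquad G(t)=\int_0^t\frac{dt'}{w(t')},\qquad\tau=G^{-1},\qquad g=\gamma\circ\tau .
\]
The map $G$ is bi-Lipschitz, $|G(t)|\le|t|$, and $g'=(w\gamma')\circ\tau$. By Jensen's inequality and $\avg W_J\lesssim\inf_JW$,
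\begin{equation}\label{e:len}
|G(J)|\sim|J|/w_J,\qquad w_J=\inf_Jw .
\end{equation}
Since $w_J\lesssim1$ for $|J|\ge1$, it follows that $|\tau|\lesssim1$ and $|g|\lesssim1$ on $[-3,3]$. We claim that, with $x=G(t)$,
\begin{equation}\label{e:change}
D_1(w\circ\tau)(x)\lesssim w(t)^{1/p}D_1W(t),\qquad D(\gamma'\circ\tau)(x)\lesssim w(t)^\sigma D\gamma'(t).
\end{equation}

For the first bound, \eqref{e:D1} and \eqref{e:len} give
\[
D_1(w\circ\tau)(x)\lesssim\int\frac{|w(t)-w(t')|\min\{w(t),w(t')\}^s}{w(t')}\,\frac{dt'}{|t-t'|^s}.
\]
Now use the inequality $|\xi-\eta|\min\{\xi,\eta\}^s/\eta\lesssim\xi^{1/p}|\xi^\theta-\eta^\theta|$ for $\xi,\eta>0$. By homogeneity it reduces to $\xi=1$, where it is elementary.

For the second bound, let $r\in2^{\mathbb Z}$ and $J=\tau(B(x,r))$. By \eqref{e:len} and $w_J\le w(t)$,
\[
r^{-\sigma}\avg{|\gamma'\circ\tau-\gamma'(t)|}_{B(x,r)}\lesssim w(t)^\sigma|J|^{-\sigma}\avg{|\gamma'-\gamma'(t)|}_{B(t,|J|)}.
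\]
Nested intervals $J$ of comparable lengths have comparable $w_J$, and hence come from comparable radii $r$. Each dyadic range of $|J|$ thus occurs boundedly often, and taking $\ell^q$ norms proves \eqref{e:change}.

Since $|\gamma'|\le\frac32$, we have $Dg'\lesssim D_1(w\circ\tau)+(w\circ\tau)D(\gamma'\circ\tau)$. As $dx=dt/w$ and $w^{sp-1}=W^p$, \eqref{e:change} yields
\[
[g]\lesssim\|D_1W\|_p+\|WD\gamma'\|_p\lesssim1+b[\gamma]\lesssim1 .
\]
The curve $y\mapsto\gamma(t+w(t)(y-x))$ has the same value and derivative at $x$ as $g$. By Lemma \ref{l:freeze}, for almost every $t$,
\[
w(t)^sS(f\circ\gamma)(t)\lesssim S(f\circ g)(x)+Dg'(x)+w(t)^sD\gamma'(t).
\]
Integrate the $p$-th power over $x\in G(E)\subset[-1,1]$ and apply \eqref{e:loc}. The result is $\int_EW^pS(f\circ\gamma)^p\lesssim1$. Since $W^p\gtrsim1/N$ on $E$, this is \eqref{e:test}. \qed

\section{Explicit conditions for action}\label{s:explicit}

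\begin{corollary}\label{c:besov}
Let $s>1+1/p$, $t_0=s+(k-1)/p$ and $u_0=\min\{p,q\}$. All $f\in B^t_{p,u}(\R^k)$ with $f(0)=0$ act on $F^s_{p,q}(\R^n)$ if and only if either $t>t_0$, or $t=t_0$ and $u\le u_0$.
\end{corollary}

\begin{corollary}\label{c:lip}
Let $1<s<1+1/p$. Every Lipschitz $f\in B^{1+k/p}_{p,\infty}(\R^k)$ with $f(0)=0$ acts on $F^s_{p,q}(\R^n)$.
\end{corollary}

By Remark \ref{r:local}, these conditions are only needed locally. Corollary \ref{c:lip} applies to $f(z)=|z|$; for its scalar predecessors see \cite{BMe,BK}. Both proofs use
\[
\mathcal Sf(z)=\big\|r^{-s}E_d(f,B(z,r))\big\|_{L^q_*},
\]
where $d$ is the integer part of the Besov smoothness. If $\nu$ is a measure on $\R^k$ with $\nu(B(z,r))\lesssim r$ for all balls, averaging the inequality $E_d(f,B(z,r))\le E_d(f,B(z',2r))$ over $z'\in B(z,r)$ gives
\begin{equation}\label{e:trace}
\|E_d(f,B(\cdot,r))\|_{L^p(\nu)}\lesssim r^{\frac{1-k}p}\|E_d(f,B(\cdot,2r))\|_{L^p(\R^k)} .
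\end{equation}

\subsection{Proof of Corollary \ref{c:besov}}
Let $f\in B^{t_0}_{p,u_0}\subset B^\theta_{\infty,\infty}$. As $\theta>1$, the function $f$ is Lipschitz, and $E_d(f,B(z,r))\lesssim\min\{r^\theta,1\}$. We verify Theorem \ref{t:curves}(ii). Let $g$ range over a bounded set of curves supported in $[-2,2]$, and allow the constants to depend on this set.

Fix $\tilde s$ with $s/\theta<\tilde s<\min\{s,2\}$, and let $\tilde p=sp/\tilde s$. Then $p<\tilde p<sp-1$ and $\tilde s-1>1/\tilde p$. Let $Y=Dg'$, computed with the indices $(\tilde s,\infty)$ in place of $(s,q)$. The embedding $F^s_{p,q}(\R)\subset F^{\tilde s}_{\tilde p,\infty}(\R)$ gives $\|Y\|_{\tilde p}\lesssim1$.

Let $B=B(x,r)$ and
\[
\omega=\sup_B|g-g(x)|\le r|g'(x)|+2r^{\tilde s}Y(x).
\]
Let $Q$ be a best approximation of degree $d$ to $g$ on $B$, so that $|Q-g(x)|\le2\omega$ on $B$. Let $P$ be a best approximation of degree $d$ to $f$ on $B(g(x),2\omega)$. Since $P\circ Q$ has degree at most $d^2$,
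\[
E_{d^2}(f\circ g,B)\lesssim E_d(g,B)+E_d\big(f,B(g(x),2\omega)\big).
\]
The last term is $\lesssim E_d(f,B(g(x),4r|g'(x)|))+\min\{(r^{\tilde s}Y(x))^\theta,1\}$. Because $\tilde s\theta>s$, we obtain
\[
S_{d^2}(f\circ g)\lesssim S_dg+Y^{s/\tilde s}+|g'|^s\,(\mathcal Sf)\circ g .
\]
The first two terms are bounded in $L^p$. The $L^p$ norm of the third is $\|\mathcal Sf\|_{L^p(\nu)}$, where $\nu$ is the image under $g$ of $|g'|^{sp}dx$.

To estimate $\nu$ we sum over intervals of monotonicity, as in the scalar theory \cite{BK,BMS}. Let $g_l$ be a component of $g$, and let $J$ be a component of $\{g_l'\ne0\}$. The continuous function $g_l'$ vanishes at the endpoints of $J$. Telescoping averages over subintervals of $J$ gives
\[
\sup_J|g_l'|\lesssim|J|^{\tilde s-1-1/\tilde p}\|Y\|_{L^{\tilde p}(J)}\lesssim\|Y\|_{L^{\tilde p}(J)} .
\]
As $g_l$ is monotone on $J$ and $sp-1>\tilde p$,
\[
\nu(B(z,r))\lesssim r\sum_l\sum_J\sup_J|g_l'|^{sp-1}\lesssim r .
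\]
Also $\nu(\R^k)\lesssim1$, which takes care of the scales $r>1$ in $\mathcal Sf$. For $r\le1$, replace $q$ by $u_0\le q$ and apply Minkowski's inequality, \eqref{e:trace} and Proposition \ref{p:facts}(f). This gives $\|\mathcal Sf\|_{L^p(\nu)}\lesssim\|f\|_{B^{t_0}_{p,u_0}}$, and sufficiency follows.

For necessity, it is enough to treat $t=t_0$ and $u>u_0$. There is a compactly supported $v\in B^s_{p,u}(\R)\setminus F^s_{p,q}(\R)$, see \cite{ST}. By the trace theorem, $v$ is the restriction of some $f\in B^{t_0}_{p,u}(\R^k)$ to a line missing the origin, and a cutoff ensures $f(0)=0$. This $f$ violates Theorem \ref{t:curves}(ii). \qed

\subsection{Proof of Corollary \ref{c:lip}}
We may assume that $f$ has compact support. For a bounded function $v$ on $\R$, telescoping best approximations on growing intervals gives
\[
E_1(v,B(x,r))\lesssim\sum_{j\ge0}4^{-j}E_d(v,B(x,2^jr)).
\]
Since $s<2$, it follows that $Sv\lesssim S_dv$ pointwise. Let $\gamma$ be a flat graph. Applying Lemma \ref{l:freeze} with the tangent lines of $\gamma$, we get
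\[
S(f\circ\gamma)\lesssim D\gamma'+(\mathcal Sf)\circ\gamma .
\]
For $E\subset[-1,1]$, the image $\nu$ of $\one_E\,dt$ under $\gamma$ satisfies $\nu(B(z,r))\lesssim r$ and has mass $|E|$. By \eqref{e:trace}, Proposition \ref{p:facts}(f) and the Lipschitz bound,
\[
\|E_d(f,B(\cdot,r))\|_{L^p(\nu)}\lesssim r\min\{r,|E|\}^{1/p}.
\]
As $0<\sigma<1/p$, we conclude that
\[
\|\mathcal Sf\|_{L^p(\nu)}\lesssim\int_0^\infty r^{-\sigma}\min\{r,|E|\}^{1/p}\frac{dr}r\sim|E|^{\frac1p-\sigma}\lesssim\Capa(E)^{1/p}.
\]
The last step is the Hardy--Littlewood--Sobolev inequality. Thus \eqref{e:test} holds, and Theorem \ref{t:frac} applies. \qed

\end{document}
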